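\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Generalized derivative Schr\"odinger equation]{On nonvanishing solutions to the generalized derivative Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Linares, Ponce and Santos on the local well-posedness of
\[
\p_tu=i\p_x^2u+\mu\,|u|^{\alpha}\p_xu,\qquad x,t\in\R,\quad 0<\alpha<1,\quad |\mu|=1,
\]
for weighted data whose modulus is comparable to $\jx^{-m}$. Once multiplied by the weight, the solutions lie in a Banach algebra in which $|f|^\alpha$ is given by a convergent binomial series. The gauge transformation of Hayashi and Ozawa then produces a system with a smooth nonlinearity and no loss of derivatives, which is solved by Picard iteration. No smoothing effect enters the iteration, and the data need not be small.
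\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial value problem (IVP)
\begin{equation}\label{ivp}
\begin{cases}
\p_tu=i\p_x^2u+\mu\,|u|^{\alpha}\p_xu,\qquad x,t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
for a complex valued unknown $u$, with $\alpha>0$, $\mu\in\C$ and $|\mu|=1$.

When $\alpha=2$ and $\mu=\pm1$ this is a form of the derivative nonlinear Schr\"odinger equation. N.~Hayashi and Ozawa \cite{H,HO1} solved it by a gauge transformation, which replaces the equation by a system of two equations with no derivative in the nonlinearity. In \cite{HO2} they used the same idea for polynomial nonlinearities and data of any size; see also Chihara \cite{Ch}. For other powers and real $\mu$, M.~Hayashi and Ozawa \cite{MHO} obtained local well-posedness in $H^2$ if $\alpha\ge1$ and in $H^1$ if $\alpha\ge2$. Pineau and Taylor \cite{PT} went below $H^2$ for $1<\alpha<2$. They point out that for $\alpha<2$ the full gauge transformation creates negative powers of $|u|$, and they replace it by partial, frequency dependent ones.

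For $\alpha<1$ the coefficient $|u|^\alpha$ is not even Lipschitz at $u=0$. In their work on the nonlinearity $|u|^\alpha u$, Cazenave and Naumkin \cite{CN} kept the solution away from this singularity by assuming $\inf\jx^m|u_0|>0$; a recent account is given in \cite{RAWR}. Linares, Ponce and Santos \cite{LPS1} combined this assumption with the homogeneous and inhomogeneous smoothing estimates of Kenig, Ponce and Vega \cite{KPV}, and proved that \eqref{ivp} is locally well posed for small data of this kind. In \cite{LPS2} they reached large data by means of smoothing estimates with variable coefficients. There the number of weighted derivatives is dictated by the linear theory, the smoothing obtained is weaker, and the flow is shown to be continuous rather than smooth.

Our aim is a simpler proof of the main theorem of \cite{LPS1}. It yields the following statement.

\begin{theorem}\label{main}
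Let $\alpha>0$, let $m>1/\alpha$ and $k\ge m+3$ be integers, and put $s=k+\frac12$. For all $\delta,\lambda>0$ there is $T=T(\alpha,m,k,\delta,\lambda)>0$ with the following property. If
\begin{equation}\label{size}
\|u_0\|_{s,2}+\|\jx^mu_0\|_\infty+\sum_{j=1}^3\|\jx^m\p_x^ju_0\|_2<\delta
\end{equation}
and
\begin{equation}\label{lower}
\inf_{x\in\R}\,\jx^m|u_0(x)|\ge\lambda,
\end{equation}
then the IVP \eqref{ivp} has exactly one solution in the class
\begin{equation}\label{class}
\begin{gathered}
u\in C([0,T]:H^s(\R)),\qquad \jx^mu\in C([0,T]:C(\R)\cap L^\infty(\R)),\\
\jx^m\p_x^ju\in C([0,T]:L^2(\R)),\qquad j=1,2,3.
\end{gathered}
\end{equation}
This solution also satisfies
\begin{equation}\label{gain}
\p_x^{k+1}u\in L^\infty(\R:L^2([0,T])).
\end{equation}
The map $u_0\mapsto u$ is smooth from a neighborhood of $u_0$, for the norm in \eqref{size}, into the class \eqref{class}--\eqref{gain}.
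\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{LPS1} is the case in which $0<\alpha<1$, $m=[2/\alpha+1]$ and $\delta$ is small. That $m>1/\alpha$ suffices is remarked there without proof. The variant with nonlinearity $\p_x(|u|^\alpha u)$, also stated in \cite{LPS1}, is not considered here.
\end{remark}

\begin{remark}
(a) The proof rests on one observation: $\jx^mu$ is an invertible element of a Banach algebra of bounded functions. The negative powers created by the gauge transformation are then harmless, and the reduction of \cite{H,HO1,HO2} works for every $\alpha>0$.

(b) A single product inequality, \eqref{tame} below, replaces the term by term analysis of $\p_x^k(|u|^\alpha\p_xu)$ and all the estimates for differences in \cite{LPS1,LPS2}. The inhomogeneous smoothing estimate is never used. The homogeneous one, which is Plancherel's theorem in $t$, serves only to read off \eqref{gain} at the end.
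\end{remark}

Section 2 deals with the linear group and the algebra. Theorem \ref{main} is proved in Section 3.

\subsection{Notation}
We write $\jx=(1+x^2)^{1/2}$, and $\|\cdot\|_p$, $\|\cdot\|_{r,2}$ for the norms of $L^p(\R)$, $H^r(\R)$. The space in \eqref{gain} is $L^\infty_xL^2_T$. Constants $c$ depend only on $\alpha,m,k$. Smooth means $C^\infty$ as a map between real Banach spaces. We set
\[
L=\p_t-i\p_x^2,\qquad S(t)=e^{it\p_x^2},\qquad w=\jx^m,\qquad \sigma=w'/w .
\]
The functions $w^{-1}$, $w^{-\alpha}$ and $\sigma$ belong to every $H^r$, and $w^{-\alpha}\in L^1$ because $m\alpha>1$. Banach spaces $Z$, $Y$, $A_1$, $A_2$ and $X$ are defined by the norms
\begin{gather*}
\|v\|_Z=\|v\|_{s-1,2}+\|wv\|_{2,2},\qquad \|u\|_Y=\|wu\|_\infty+\|u'\|_Z,\\
\|f\|_{A_j}=\|f\|_\infty+\|f'\|_{j-1,2}+\|f/w\|_{s-3+j,2},\qquad \|u\|_X=\|wu\|_{A_2}.
\end{gather*}
The identity $(wu)'=wu'+\sigma wu$ shows that $\|wv\|_{2,2}\simeq\sum_{j=0}^2\|wv^{(j)}\|_2$. Hence $\|\cdot\|_Y$ is equivalent to the norm in \eqref{size}, and \eqref{class} says that $u\in C([0,T]:Y)$. With Sobolev embedding, the same identity gives
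\begin{equation}\label{emb}
\|u\|_X\le c\|u\|_Y,\qquad \|v\|_Z\simeq\|v\|_X+\|wv\|_2,\qquad \|wv'\|_\infty\le c\|v\|_Z .
\end{equation}

\section{Preliminary estimates}

The linear facts that we need are known: compare \cite{CN,LPS1} for (a) and \cite{KPV} for (b). We include the short proofs.

\begin{lemma}\label{linear}
{\rm(a)} $S(t)$ is a strongly continuous group on $Z$ and on $Y$, and
\begin{equation}\label{drift}
\|w(S(t)u_0-u_0)\|_\infty\le c\,|t|\,\|u_0\|_Y,\qquad |t|\le1 .
\end{equation}
{\rm(b)} If $v(t)=S(t)v_0+\int_0^tS(t-t')F(t')\,dt'$, then
\[
\|\p_xv\|_{L^\infty_xL^2_T}\le c\|v_0\|_{1/2,2}+c\int_0^T\|F(t)\|_{1/2,2}\,dt .
\]
\end{lemma}

\begin{proof}
(a) For a Schwartz function $g\ne0$ let $d_l=\|\jx^{m-l}g^{(l)}\|_2$ and $d=\max_{0\le l\le m}d_l$. For $0<l<m$, an integration by parts gives
\[
d_l^2\le d_{l-1}(d_{l+1}+2m\,d_l)\le c\,d_{l-1}\,d .
\]
So $d_l/d\le c(d_0/d)^{2^{-l}}$ for $l<m$, and therefore $d\le c(d_0+d_m)$. Since $x^mS(t)=S(t)(x-2it\p_x)^m$, it follows that
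\[
\|wS(t)g\|_2\le c\,d\le c\,(\|wg\|_2+\|g^{(m)}\|_2),\qquad |t|\le1 .
\]
Taking $g=v,v',v''$ and using $m+2\le s-1$, we get $\|S(t)v\|_Z\le c\|v\|_Z$. The assertion about $Z$ follows from the density of the Schwartz class. Next, the formula $S(t)u_0-u_0=i\int_0^t\p_xS(t')u_0'\,dt'$ and the last inequality in \eqref{emb} give \eqref{drift}, and with it the assertion about $Y$.

(b) In the Fourier integral for $\p_xS(t)g$, substitute $\tau=\xi^2$ on each half-line. Plancherel's theorem in $t$ gives $\int_\R|\p_xS(t)g(x)|^2dt\le c\int_\R|\xi|\,|\hat g(\xi)|^2d\xi$ for each $x$. Now apply Minkowski's inequality.
\end{proof}

We recall three textbook inequalities. The first is the product estimate \cite[Lemma A.8]{T}
\begin{equation}\label{product}
\|gh\|_{r,2}\le c_r\big(\|g\|_\infty\|h\|_{r,2}+\|h\|_\infty\|g\|_{r,2}\big),\qquad r\ge0 .
\end{equation}
The second is the localization property of $H^r$ (see \cite{S}): if $\chi\in C_0^\infty(\R)$ is real, $\chi=1$ on $[0,1]$ and $\chi_n=\chi(\cdot-n)$, then
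\begin{equation}\label{local}
\|h\|_{r,2}^2\simeq\sum_{n\in\Z}\|\chi_nh\|_{r,2}^2,\qquad r\ge0 .
\end{equation}
Indeed, the map $h\mapsto(\chi_nh)_n$ and its left inverse $(h_n)_n\mapsto\sum\chi_nh_n/\sum\chi_n^2$ are bounded between $H^r$ and $\ell^2(H^r)$, by Leibniz' rule for integer $r$ and by interpolation for the other $r$. The third is the Landau--Kolmogorov inequality on an interval $Q$ of length one,
\begin{equation}\label{landau}
\|g\|_{C^j(Q)}\le c_n\|g\|_{C^0(Q)}^{1-j/n}\|g\|_{C^n(Q)}^{j/n},\qquad 0\le j\le n .
\end{equation}

\begin{lemma}\label{algebra}
{\rm(a)} For $j=1,2$,
\begin{equation}\label{tame}
\|fg\|_{A_j}\le c_0\big(\|f\|_\infty\|g\|_{A_j}+\|g\|_\infty\|f\|_{A_j}\big).
\end{equation}
Thus $A_2\subset A_1$ are Banach algebras with unit, and $\|fv\|_Z\le c\|f\|_{A_2}\|v\|_Z$.

{\rm(b)} The operators $\p_x:A_2\to A_1$ and $I:A_1\to A_2$ are bounded, where
\[
If(x)=\int_{-\infty}^xw^{-\alpha}f\,dy .
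\]

{\rm(c)} $\|f^{(j)}v^{(k-2-j)}\|_\infty\le c\|f\|_{A_2}\|v\|_Z$ for $0\le j\le k-2$.
\end{lemma}

\begin{proof}
(a) The bound for $\|(fg)'\|_{j-1,2}$ follows from Leibniz' rule. For the term $f'g'$, present when $j=2$, use $\|f'\|_4^2\le3\|f\|_\infty\|f''\|_2$, which is an integration by parts. For the last part of the norm let $r=s-3+j$ and write
\[
\chi_n^3\,fg/w=(\chi_nw)\,(\chi_nf/w)\,(\chi_ng/w).
\]
Multiplication by $\chi_nw$ has norm at most $c\,w(n)$ on $H^r$, while $w(n)\|\chi_nf/w\|_\infty\le c\|f\|_\infty$, and likewise for $g$. So \eqref{product} gives
\[
\|\chi_n^3\,fg/w\|_{r,2}\le c\,\|f\|_\infty\|\chi_ng/w\|_{r,2}+c\,\|g\|_\infty\|\chi_nf/w\|_{r,2}.
\]
Square, sum over $n$, and apply \eqref{local} to $\chi^3$ and to $\chi$. This proves \eqref{tame}. The bound for $fv$ follows from \eqref{tame} and \eqref{emb}.

(b) For $\p_x$ it suffices to note that $H^1\subset L^\infty$ and $f'/w=(f/w)'+\sigma f/w$. Now let $\|f\|_{A_1}\le1$. Then $\|If\|_\infty\le\|w^{-\alpha}\|_1$ and $\|(If)'\|_{1,2}=\|w^{-\alpha}f\|_{1,2}\le c$. The function $h=(If)/w$ satisfies $\|h\|_2\le c$ and $h'=w^{-\alpha}f/w-\sigma h$. Hence $\|h\|_{r+1,2}\le c+c\|h\|_{r,2}$ for $0\le r\le s-2$, and finitely many steps give $\|h\|_{s-1,2}\le c$.

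(c) Let $\|f\|_{A_2}=\|v\|_Z=1$, $n=k-2$ and $Q=[x,x+1]$. Since $s-1>n+\frac12$, Sobolev embedding gives
\[
\|f\|_{C^0(Q)}\le1,\quad\|f\|_{C^n(Q)}\le c\,w(x),\quad\|v\|_{C^0(Q)}\le c/w(x),\quad\|v\|_{C^n(Q)}\le c .
\]
By \eqref{landau}, $|f^{(j)}(x)|\le c\,w(x)^{j/n}$ and $|v^{(n-j)}(x)|\le c\,w(x)^{-j/n}$.
\end{proof}

The next lemma disposes of the singularity of $|u|^\alpha$. The repeated squaring in its proof is a device from the theory of Banach algebras, usually credited to Brandenburg \cite{B}.

\begin{lemma}\label{powers}
Let $\beta\in\R$ and $R>1$. On the open set
\[
\{f\in A_2:\ \|f\|_{A_2}<R,\ \inf|f|>1/R\}
\]
the map $f\mapsto|f|^\beta$ is smooth with values in $A_2$. It is bounded there, and so is each of its derivatives.
\end{lemma}

\begin{proof}
The quadratic map $f\mapsto h=1-R^{-2}f\bar f$ sends this set into
\[
D=\{h\in A_2:\ \|h\|_\infty<\theta,\ \|h\|_{A_2}<M\},
\]
where $\theta=1-R^{-4}$ and $M=M(R)$. Moreover,
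\begin{equation}\label{binomial}
|f|^\beta=R^\beta\sum_{n\ge0}\binom{\beta/2}{n}(-h)^n .
\end{equation}
For $h\in D$, \eqref{tame} gives $\|h^{2n}\|_{A_2}\le2c_0\theta^n\|h^n\|_{A_2}$, so that
\[
\|h^{2^l}\|_{A_2}\le(2c_0)^l\,\theta^{2^l-1}M\to0\qquad\text{as }l\to\infty .
\]
Fix $n_0$ with $\|h^{n_0}\|_{A_2}\le1/(4c_0)$ on $D$. Then $\|h^{n+n_0}\|_{A_2}\le\frac12\|h^n\|_{A_2}$, so $\|h^n\|_{A_2}$ decays geometrically, uniformly on $D$. The coefficients in \eqref{binomial} grow at most polynomially. Hence this series, and those obtained by differentiating it term by term in $h$, converge uniformly on $D$ and have bounded sums.
\end{proof}

\section{Proof of the main result}

\subsection*{Step 1. The system}
For $R>1$ let
\[
\Omega_R=\{(u,v)\in X\times Z:\ \|u\|_X+\|v\|_Z<R,\ \inf w|u|>1/R\},
\]
and let $\Omega$ be the union of these open sets. For $(u,v)\in\Omega$ define
\begin{gather*}
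a=\mu|u|^\alpha,\qquad\Lambda=\frac1{2i}\int_{-\infty}^xa\,dy,\qquad p=e^{-\Lambda}v,\qquad q=\frac{u_x}u,\qquad b=\frac{ap}u,\\
\rho=\Big(\frac\alpha2-1\Big)\im(q^2)+\re b,\qquad V=\frac\alpha2\,b+\frac i4\,a^2+\frac\alpha{2i}\int_{-\infty}^xa\rho\,dy .
\end{gather*}
We shall solve
\begin{equation}\label{system}
Lu=ap,\qquad Lv=Vv,
\end{equation}
and then check that $p=u_x$.

Call a map on $\Omega$ \emph{regular} if it is smooth and if it and each of its derivatives are bounded on every $\Omega_R$. Regularity is preserved by bounded real linear and bilinear operations, and by the exponential of $A_2$. Put $f=wu$. By Lemmas \ref{algebra} and \ref{powers}, the following maps are regular, one after another, with values in the spaces indicated:
\begin{gather*}
|f|^\alpha,\quad f^{-1}=\bar f\,|f|^{-2},\quad a=\mu w^{-\alpha}|f|^\alpha,\quad \Lambda=\tfrac{\mu}{2i}I(|f|^\alpha),\quad e^{\pm\Lambda}\quad\text{in }A_2;\\
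p\quad\text{in }Z;\qquad p/u=(wp)f^{-1},\ b\quad\text{in }A_2;\qquad q=f'f^{-1}-\sigma,\ \rho\quad\text{in }A_1;\\
V=\tfrac\alpha2b+\tfrac i4a^2+\tfrac{\alpha\mu}{2i}I(|f|^\alpha\rho)\quad\text{in }A_2 .
\end{gather*}
Therefore the right-hand side $N(u,v)=(ap,Vv)$ of \eqref{system} is a regular map from $\Omega$ into $Z\times Z$.

\subsection*{Step 2. The gauge identity}
Suppose that $(u,v)\in C([0,T]:\Omega)$ and $Lu=ap$. Since $X\subset H^3$, this equation holds classically and reads $u_t/u=i(q_x+q^2)+b$. From $a_x=\alpha a\re q$ and $a_t=\alpha a\re(u_t/u)$ we obtain
\[
a_t+\alpha\,(a\im q)_x=\alpha\,a\rho .
\]
Here $|a|$ is at most a multiple of $w^{-\alpha}\in L^1$, and $q$, $\rho$ are bounded. We may thus integrate over $(-\infty,x]\times[0,t]$, and we find that $\Lambda$ has the continuous time derivative
\[
\Lambda_t=\frac{i\alpha}2\,a\im q+\frac\alpha{2i}\int_{-\infty}^xa\rho\,dy .
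\]
Consequently,
\begin{equation}\label{potential}
\Lambda_t+\frac12\,a_x+\frac i4\,a^2=V+\frac\alpha2\,(aq-b).
\end{equation}
Assume also that one of $v_t$, $p_t$ is a continuous function, so that both are. As $v=e^\Lambda p$ and $2i\Lambda_x=a$, the product rule gives
\[
e^{-\Lambda}Lv=Lp-(ap)_x+\Big(\Lambda_t+\frac12\,a_x+\frac i4\,a^2\Big)p .
\]
Now $(ap)_x=Lu_x$ as distributions, and $(aq-b)p=-b(p-u_x)$. Together with \eqref{potential}, this yields
\begin{equation}\label{identity}
e^{-\Lambda}(Lv-Vv)=\Big(L-\frac\alpha2\,b\Big)(p-u_x).
\end{equation}

\subsection*{Step 3. Existence and smooth dependence}
Let $\mathcal O$ be the set of $u_0\in Y$ that satisfy \eqref{size} and $\inf w|u_0|>\lambda/2$. It is open and contains all the data allowed in the theorem. By Step 1,
\[
U_0=(u_0,\,e^{\Lambda(u_0)}u_0')\in Y\times Z
\]
is a smooth bounded function of $u_0\in\mathcal O$. We look for a solution of \eqref{system} of the form $U=(u,v)=S(t)U_0+\Psi$, with $\Psi$ in the closed ball $\mathcal B$ of radius $\varepsilon$ about $0$ in $C([0,T]:Z\times Z)$.

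Let $\varepsilon,T\le1$. By \eqref{drift} and \eqref{emb}, $\|w(u(t)-u_0)\|_\infty\le c(\delta T+\varepsilon)$. Fix $\varepsilon$, and restrict $T$, so that this is at most $\lambda/4$. By Lemma \ref{linear}(a) and \eqref{emb}, $U$ is then a continuous path in $\Omega_R$ for some $R=R(\delta,\lambda)$. The system takes the form
\[
\Psi=\Phi(u_0,\Psi),\qquad \Phi(u_0,\Psi)(t)=\int_0^tS(t-t')\,N\big(S(t')U_0+\Psi(t')\big)\,dt' .
\]
By Taylor's formula, composition with a regular map is smooth on $C([0,T]:\Omega_R)$. Hence $\Phi$ is smooth, and
\[
\|\Phi(u_0,\Psi)\|+\|D_\Psi\Phi(u_0,\Psi)\|\le KT\quad\text{on }\mathcal O\times\mathcal B,\qquad K=K(\alpha,m,k,\delta,\lambda).
\]
Take $T$ so small that also $KT\le\varepsilon/2$. Then $\Phi(u_0,\cdot)$ is a contraction of the convex set $\mathcal B$ into its interior. By the implicit function theorem its fixed point, and thus $U\in C([0,T]:X\times Z)$, depends smoothly on $u_0\in\mathcal O$.

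The function $z=p-u_x\in C([0,T]:L^2)$ vanishes at $t=0$, and $Lz=\frac\alpha2bz$ by \eqref{identity}. Since $b$ is bounded, Duhamel's formula and Gronwall's lemma give $z=0$. So $u$ solves \eqref{ivp}. Moreover, $(wu,u_x)=(wu,p)$ belongs to $C([0,T]:L^\infty\times Z)$ and depends smoothly on $u_0$. This says that $u_0\mapsto u$ is smooth from $\mathcal O$ into $C([0,T]:Y)$.

\subsection*{Step 4. Uniqueness}
Let $\tilde u\in C([0,T]:Y)$ be a solution with the same datum. Let $t_0$ be the largest time such that $\tilde u=u$ on $[0,t_0]$, and suppose that $t_0<T$. For $t$ near $t_0$, the pair $\tilde U=(\tilde u,e^{\Lambda(\tilde u)}\tilde u_x)$ is continuous in $X\times Z$ and, like $U$, stays in a ball about $U(t_0)$ on which $N$ is Lipschitz. By \eqref{identity} with $p=\tilde u_x$, it solves \eqref{system}. Duhamel's formula gives, for $t\ge t_0$ near $t_0$,
\[
\|\tilde U(t)-U(t)\|_{X\times Z}\le c\int_{t_0}^t\|N(\tilde U)-N(U)\|_{Z\times Z}\,dt'\le C\int_{t_0}^t\|\tilde U-U\|_{X\times Z}\,dt' .
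\]
Thus $\tilde u=u$ a little beyond $t_0$, which is a contradiction.

\subsection*{Step 5. The smoothing property}
Both $v(0)\in Z$ and $Vv\in C([0,T]:Z)$ depend smoothly on $u_0$, and $Z\subset H^{k-1/2}$. Lemma \ref{linear}(b), applied to $\p_x^{k-1}v$ and $\p_x^{k-2}v$, shows that $\p_x^kv$ and $\p_x^{k-1}v$ are smooth functions of $u_0$ with values in $L^\infty_xL^2_T$. By Step 1 and $u_x=p$,
\[
E=e^{-\Lambda},\qquad E_x=\frac i2\,aE,\qquad E_{xx}=\Big(\frac{i\alpha}2\,a\re\frac pu-\frac14\,a^2\Big)E
\]
are smooth functions of $u_0$ with values in $C([0,T]:A_2)$. Finally, since $u_x=Ev$,
\[
\p_x^{k+1}u=E\,\p_x^kv+kE_x\,\p_x^{k-1}v+\sum_{j=0}^{k-2}\binom{k}{j+2}\,\p_x^jE_{xx}\;\p_x^{k-2-j}v .
\]
Each term is a bounded bilinear expression in the quantities just listed and in $v\in C([0,T]:Z)$, with values in $L^\infty_xL^2_T$. For the first two this holds because $A_2\subset L^\infty$, and for the others by Lemma \ref{algebra}(c). Hence \eqref{gain} holds and $u_0\mapsto\p_x^{k+1}u\in L^\infty_xL^2_T$ is smooth. Theorem \ref{main} is proved. \qed

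\begin{thebibliography}{99}

\bibitem{B} L. H. Brandenburg, \emph{On identifying the maximal ideals in Banach algebras}, J. Math. Anal. Appl. \textbf{50} (1975), 489--510.

\bibitem{CN} T. Cazenave and I. Naumkin, \emph{Local existence, global existence, and scattering for the nonlinear Schr\"odinger equation}, Commun. Contemp. Math. \textbf{19} (2017), 1650038; arXiv:1603.03204.

\bibitem{Ch} H. Chihara, \emph{Local existence for the semilinear Schr\"odinger equations in one space dimension}, J. Math. Kyoto Univ. \textbf{34} (1994), 353--367.

\bibitem{MHO} M. Hayashi and T. Ozawa, \emph{Well-posedness for a generalized derivative nonlinear Schr\"odinger equation}, J. Differential Equations \textbf{261} (2016), 5424--5445; arXiv:1601.04167.

\bibitem{H} N. Hayashi, \emph{The initial value problem for the derivative nonlinear Schr\"odinger equation in the energy space}, Nonlinear Anal. \textbf{20} (1993), 823--833.

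\bibitem{HO1} N. Hayashi and T. Ozawa, \emph{On the derivative nonlinear Schr\"odinger equation}, Phys. D \textbf{55} (1992), 14--36.

\bibitem{HO2} N. Hayashi and T. Ozawa, \emph{Remarks on nonlinear Schr\"odinger equations in one space dimension}, Differential Integral Equations \textbf{7} (1994), 453--461.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Small solutions to nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{10} (1993), 255--288.

\bibitem{LPS1} F. Linares, G. Ponce and G. N. Santos, \emph{On a class of solutions to the generalized derivative Schr\"odinger equations}, Acta Math. Sin. (Engl. Ser.) \textbf{35} (2019), 1057--1073; arXiv:1712.00663.

\bibitem{LPS2} F. Linares, G. Ponce and G. N. Santos, \emph{On a class of solutions to the generalized derivative Schr\"odinger equations II}, J. Differential Equations \textbf{267} (2019), 97--118; arXiv:1810.03907.

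\bibitem{PT} B. Pineau and M. A. Taylor, \emph{Global well-posedness for the generalized derivative nonlinear Schr\"odinger equation}, arXiv:2112.04648.

\bibitem{RAWR} A. D. Rodriguez, G. Azcoitia, H. Wubben and S. Roudenko, \emph{Review of well-posedness methods for the 1D nonlinear Schr\"odinger equation with an application to combined nonlinearities}, arXiv:2608.13849.

\bibitem{S} R. S. Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. \textbf{16} (1967), 1031--1060.

\bibitem{T} T. Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional Conference Series in Mathematics \textbf{106}, Amer. Math. Soc., Providence, RI, 2006.

\end{thebibliography}

\end{document}
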